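\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \C {\mathbb C}
\def \T {\mathbb T}
\def \ep {\epsilon}
\def \ol {\overline}
\DeclareMathOperator{\Eig}{Eig}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Systems disjoint from all minimal distal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the compact metric dynamical systems, transitive or not, which are disjoint from every minimal distal system. They are the systems with no generic eigenvalue other than $1$. More precisely, an arbitrary system is disjoint from a minimal point distal system if and only if the two have no nontrivial eigenvalue in common. A system is disjoint from every minimal PI system if and only if it has no nontrivial generic eigenvalue and its minimal points are dense. For transitive systems we also show that eigenvalues decide weak disjointness from a minimal PI system. It follows that every nontrivial weakly scattering system is Li-Yorke chaotic.
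\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Disjointness is the strongest sense in which two dynamical systems can be unrelated. Furstenberg introduced it in 1967 \cite{F67} and proved that a weakly mixing system is disjoint from every minimal distal system. In Problem G of that paper he asked which systems are disjoint from all minimal systems, and which from all distal ones. After work of Huang and Ye \cite{HY05}, the first question was answered for transitive systems by Huang, Shao and Ye \cite{HSY} and for general systems by Huang, Shao, Xu and Ye \cite{HSXY}. See \cite{DSY} and \cite{Wu} for related classes.

Of two disjoint systems one has to be minimal. So if non-minimal distal systems are admitted, the second question concerns minimal systems only, and for these Petersen \cite{P} showed that the answer is weak mixing. The question which matches Furstenberg's theorem is wider: \emph{which systems are disjoint from all minimal distal systems?} Here weak mixing is not necessary. Blanchard, Host and Maass \cite{BHM} showed that scattering suffices, and Akin and Glasner \cite{AG} found scattering systems which are not weakly mixing. Huang and Ye \cite{HY12} studied the weak disjointness of transitive systems by means of generic eigenvalues, and characterized weak scattering by their absence. For a pair of minimal systems, one of them PI, disjointness is described by the theory of Ellis, Glasner and Shapiro \cite{EGS}.

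\medskip

In this work we answer the question for all systems. We do so for each of the three classes of the structure theory: the distal, the point distal and the PI systems. The main device resembles one in the proof of the criterion for chaos of Akin, Glasner, Huang, Shao and Ye \cite[Theorem 3.1]{AGHSY}. They use tuples $(x,T^{m_2}x,\dots,T^{m_n}x)$, taken from one orbit, to turn the transitivity of a single product into information on any number of coordinates. We test an invariant open subset of a product $X\times M$ on the tuples $(T^{-k}y,\dots,T^ky)$ in $M$. This produces countably many new invariant open sets, and they are fine enough to detect an eigenfunction of $M$.

Section 1 contains the terminology and the facts that we quote. In Section 2 we prove the statement just described (Theorem \ref{key}). We deduce that a transitive system is weakly disjoint from a minimal PI system exactly when they share no nontrivial eigenvalue. Hence nontrivial weakly scattering systems are uniformly chaotic (Theorem \ref{chaos}). This was proved for scattering systems in \cite{AGHSY}, following \cite{HY02}, and for weakly scattering ones only in the presence of an almost automorphic subsystem. In Section 3 we obtain the criterion for disjointness (Theorem \ref{crit}) and the answer for distal and point distal systems (Theorem \ref{distal}). In Section 4 we show that the answer for PI systems is different, the additional condition being density of the minimal points (Theorem \ref{PI}).

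We recall that \cite{HY12} also has results on transitive systems against distal and point distal ones. We could not check their exact scope, and we claim no priority for the case of a transitive $X$ and a point distal $M$. To our knowledge the results for arbitrary $X$, the results for PI systems with $X$ non-minimal, and Theorem \ref{chaos} are new.

We do not decide whether weak scattering implies scattering. That would follow from a positive answer to Katznelson's question on Bohr recurrence \cite{Ka}. Our results bypass the question, and the appendix shows why they must: its distal case is already equivalent to the general one.

\section{Preliminary definitions and results}

General references are \cite{G76}, \cite{Au} and \cite{dV} for topological dynamics, and \cite{Ke} for Baire category.

\subsection{Transitivity and disjointness}

A \emph{system} is a nonempty compact metric space $X$ with a homeomorphism. We write $T$ for the homeomorphism and $d$ for the metric of every system, and products carry the diagonal action and the maximum metric. A set $A$ is \emph{invariant} if $TA=A$. For $U,V\subset X$ put
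$$
N(U,V)=\{n\in\Z: U\cap T^{-n}V\ne\emptyset\}.
$$
The system is \emph{transitive} if $N(U,V)$ contains a positive integer whenever $U$ and $V$ are nonempty and open. Then the points with dense orbit form a residual set. A transitive system with an isolated point is a single periodic orbit. A point is \emph{minimal} if its orbit closure is a minimal system.

A \emph{joining} of $X$ and $Y$ is a closed invariant subset of $X\times Y$ which projects onto both factors. If $Y$ is minimal, the condition on the second projection is automatic. The systems are \emph{disjoint}, written $X\perp Y$, if $X\times Y$ is their only joining. Disjointness passes to factors.

Two systems are \emph{weakly disjoint} if their product is transitive. A system is \emph{weakly mixing} if it is weakly disjoint from itself. It is \emph{scattering} if it is weakly disjoint from all minimal systems, and \emph{weakly scattering} if it is weakly disjoint from all minimal rotations of compact metric groups.

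\begin{lem}\label{trans}
Let $X$ and $Y$ be transitive. If every nonempty invariant open subset of $X\times Y$ is dense, then $X\times Y$ is transitive.
\end{lem}

\begin{proof}
If $X\times Y$ has an isolated point, then $X$ and $Y$ are periodic orbits and the claim is clear. Otherwise take a point with dense two-sided orbit, which exists by Baire's theorem. It visits each nonempty open set $W\subset X\times Y$ infinitely often, so the symmetric set $N(W,W)$ is infinite. Given nonempty open $U,V\subset X\times Y$, choose $n$ with $W=U\cap T^{-n}V\neq\emptyset$. Then $N(U,V)\supset n+N(W,W)$.
\end{proof}

\subsection{Generic eigenvalues}

The next notion goes back to Keynes and Robertson \cite{KR}; see also \cite{HY12}.

\begin{de}
A number $\lambda\in\C$ with $|\lambda|=1$ is a \emph{generic eigenvalue} of $X$ if there is a Borel function $f:X\to\C$ such that $f\circ T=\lambda f$ and $\{f\ne0\}$ is not meager. We write $\Eig(X)$ for the set of generic eigenvalues.
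\end{de}

A Borel map from $X$ to a separable metric space has a continuous restriction to some residual set. Intersecting translates, we may take that set invariant. In particular an invariant Borel function on a transitive system is constant on a residual set.

\begin{lem}\label{eig}
Let $M$ be minimal. Then every $\lambda\in\Eig(M)$ has a continuous eigenfunction $g_\lambda$ with $|g_\lambda|=1$, unique up to a constant factor. The set $\Eig(M)$ is countable.
\end{lem}

\begin{proof}
Let $f$ be as in the definition, and let $R$ be an invariant residual set on which it is continuous. Put
$$
\omega(y)=\inf\{\diam f(V\cap R): V \text{ is a neighborhood of } y\}.
$$
This function is upper semicontinuous and invariant, and it vanishes on $R$. By minimality it vanishes everywhere. So $f|_R$ extends to a nonzero continuous eigenfunction. Continuous invariant functions on $M$ are constant, which gives the claims on the modulus and on uniqueness. The functions $g_\lambda$ are orthonormal in the separable space $L^2(\mu)$, where $\mu$ is any invariant probability measure.
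\end{proof}

An invariant probability measure on a minimal system has full support. We use this below without comment.

\subsection{Structure theory}

Let $\pi:N\to Y$ be a homomorphism of minimal systems. It is \emph{proximal} if $\liminf_{n\to+\infty}d(T^ny,T^ny')=0$ whenever $\pi y=\pi y'$. It is \emph{almost one-to-one} if some fiber is a single point. In that case the points forming such fibers are dense in $N$, and $\pi$ is proximal. It is \emph{isometric} (or equicontinuous) if for each $\ep>0$ there is $\delta>0$ such that $\pi y=\pi y'$ and $d(y,y')<\delta$ imply $d(T^ny,T^ny')<\ep$ for all $n\in\Z$.

A continuous eigenfunction takes the same value at two proximal points. Therefore
\begin{equation}\label{proxeig}
\Eig(N)=\Eig(Y)\quad\text{if $\pi$ is proximal.}
\end{equation}

A \emph{tower} is a family $(M_\alpha)_{\alpha\le\eta}$ of minimal systems, indexed by a countable ordinal, with homomorphisms $M_{\alpha+1}\to M_\alpha$. Here $M_0$ is a point, and $M_\alpha$ is the inverse limit of its predecessors at each limit ordinal. A minimal system $M$ is \emph{PI} if some proximal extension of $M$ is the top $M_\eta$ of a tower whose steps are proximal or isometric. A minimal system is \emph{point distal} if it has a point which is proximal to no other point, and \emph{distal} if all its points have this property. We need three classical facts.

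\begin{thm}\label{structure}
\begin{enumerate}
\item A minimal point distal system has an almost one-to-one extension which is the top of a tower whose steps are almost one-to-one or isometric. In particular it is PI.
\item Factors and minimal proximal extensions of PI systems are PI.
\item A PI system with more than one point has an eigenvalue $\lambda\ne1$.
\end{enumerate}
\end{thm}

Part (1) is the theorem of Veech \cite{V} and Ellis \cite{E}. For (2) see \cite{EGS}, \cite[Chapter X]{G76} or \cite[Chapter VI]{dV}. For (3), note that a minimal system in which all pairs are proximal is a point. So the first nontrivial member of the tower is equicontinuous, and \eqref{proxeig} applies.

\section{Invariant open sets and eigenvalues}

\subsection{Reading an open set along an orbit}

For $O\subset X\times M$ and $x\in X$ we write $O_x=\{y\in M:(x,y)\in O\}$. Integration of such fibers against an invariant measure is an old tool; see \cite{KR} and \cite{Mc}. There is no evident reason why $O_x$ should correlate with an eigenfunction of $M$. We therefore refine $O$ along the orbits of $M$ before integrating.

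\begin{thm}\label{key}
Let $X$ be any system, $M$ a minimal PI system, and $O\subset X\times M$ an invariant open set. Suppose that the set
$$
D=\{x\in X: O_x \text{ is neither empty nor dense in } M\}
$$
is not meager. Then $\Eig(X)\cap\Eig(M)\ne\{1\}$.
\end{thm}

\begin{proof}
Put $O^1=O$ and $O^0=(X\times M)\setminus\ol O$. For a word $w=w_{-k}\dots w_k$ in the letters $0,1$ let
$$
O^w=\{(x,y): (x,T^jy)\in O^{w_j}\text{ for } |j|\le k\}.
$$
This set is open. It is invariant, because ${\rm id}\times T$ commutes with $T\times T$. Fix an invariant probability measure $\mu$ on $M$, and for $\lambda\in\Eig(M)$ define
$$
f_{w,\lambda}(x)=\int_{O^w_x}g_\lambda\,d\mu .
$$
By Fubini's theorem $f_{w,\lambda}$ is a Borel function on $X$. Since $O^w_{Tx}=T(O^w_x)$, it satisfies $f_{w,\lambda}\circ T=\lambda f_{w,\lambda}$.

The set $O^0\cup O^1$ is open and dense. By the Kuratowski-Ulam theorem, the set $D'$ of those $x\in D$ for which $O^0_x\cup O^1_x$ is dense in $M$ is still not meager.

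\medskip

\noindent{\bf Claim:} For each $x\in D'$ there are a word $w$ and $\lambda\in\Eig(M)\setminus\{1\}$ with $f_{w,\lambda}(x)\ne0$.

\medskip

\noindent{\it Proof of Claim:}
The sets $O^0_x$ and $O^1_x$ are disjoint, open and nonempty, and their union is dense. So
$$
R=\bigcap_{j\in\Z}T^{-j}(O^0_x\cup O^1_x)
$$
is an invariant residual subset of $M$. Define $\xi:R\to\{0,1\}^\Z$ by letting $\xi(y)_j=i$ when $T^jy\in O^i_x$. This map is continuous and carries $T$ to the shift. Let $M^*\subset M\times\{0,1\}^\Z$ be the closure of its graph.

Over a point $y\in R$ the only point of $M^*$ is $(y,\xi(y))$. A minimal subset of $M^*$ projects onto $M$, so it contains the graph and equals $M^*$. Thus $M^*$ is a minimal almost one-to-one extension of $M$. By Theorem \ref{structure}(2), its projection $Q\subset\{0,1\}^\Z$ is a minimal PI system. Both letters occur in $Q$, so $Q$ is not a point. By Theorem \ref{structure}(3) it has a continuous eigenfunction $h$, with $|h|=1$, for some eigenvalue $\lambda\ne1$.

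The lift of $h$ to $M^*$ is constant on the fibers of the proximal map $M^*\to M$. Hence $\lambda\in\Eig(M)$, and after multiplying $h$ by a constant we have $h\circ\xi=g_\lambda$ on $R$.

Fix $y_0\in R$. Choose $k$ so that $|h(q)-h(\xi(y_0))|\le\frac12$ for all $q\in Q$ which agree with $\xi(y_0)$ on $[-k,k]$. Let $w$ be the restriction of $\xi(y_0)$ to $[-k,k]$. The open set $O^w_x$ contains $y_0$. The inequality $|g_\lambda(y)-g_\lambda(y_0)|\le\frac12$ holds on $O^w_x\cap R$, and so by continuity on $O^w_x$. Therefore
$$
|f_{w,\lambda}(x)|\ge\tfrac12\,\mu(O^w_x)>0,
$$
which proves the claim.

\medskip

There are only countably many pairs $(w,\lambda)$. So for one of them, with $\lambda\ne1$, the function $f_{w,\lambda}$ is nonzero on a set which is not meager. Thus $\lambda\in\Eig(X)$.
\end{proof}

\subsection{Weak disjointness and chaos}

For equicontinuous $M$ the next theorem is essentially contained in \cite{HY12}.

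\begin{thm}\label{weak}
Let $X$ be transitive and let $M$ be a minimal PI system. Then $X\times M$ is transitive if and only if $\Eig(X)\cap\Eig(M)=\{1\}$.
\end{thm}

\begin{proof}
Suppose that $X\times M$ is not transitive. By Lemma \ref{trans} there are an invariant open set $O$ and nonempty open rectangles with $U\times V\subset O$ and $(U'\times V')\cap O=\emptyset$. If $x$ has a dense orbit, then $T^nx\in U$ and $T^mx\in U'$ for some $n,m$. So $O_x$ contains $T^{-n}V$ and misses $T^{-m}V'$. Such points $x$ form a residual set, and Theorem \ref{key} gives a common eigenvalue other than $1$.

Conversely, let $X\times M$ be transitive, and let $\lambda$ be a common eigenvalue with Borel eigenfunction $f$ on $X$. The invariant function $f(x)\ol{g_\lambda(y)}$ is constant on a residual set. By the Kuratowski-Ulam theorem there is $x$ with $f(x)\ne0$ for which it is constant on a residual set of $y$. So $g_\lambda$ is constant and $\lambda=1$.
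\end{proof}

Every $\lambda$ of modulus one is an eigenvalue of some minimal rotation. Hence we have:

\begin{cor}\label{ws}
For a transitive system $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is weakly scattering;
\item $\Eig(X)=\{1\}$;
\item $X$ is weakly disjoint from every minimal PI system.
\end{enumerate}
\end{cor}

Following \cite{AGHSY}, call $X$ \emph{uniformly chaotic} if it contains Cantor sets $C_1\subset C_2\subset\cdots$ such that for every $k$
$$
\inf_{n\ge1}\diam T^nC_k=0\qquad\text{and}\qquad\liminf_{n\to+\infty}\,\sup_{x\in C_k}d(T^nx,x)=0 .
$$
Such a system is Li-Yorke chaotic. We quote two results from that paper.

\begin{thm}[{\cite[Theorems 3.1 and 5.11]{AGHSY}}]\label{source}
\begin{enumerate}
\item A transitive system without isolated points which is weakly disjoint from one of its subsystems is uniformly chaotic.
\item A minimal system which is not PI is uniformly chaotic.
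\end{enumerate}
\end{thm}

\begin{thm}\label{chaos}
Let $X$ be a transitive system without isolated points. If $\Eig(X)\cap\Eig(M)=\{1\}$ for some minimal subset $M\subset X$, then $X$ is uniformly chaotic. In particular every weakly scattering system with more than one point is uniformly chaotic.
\end{thm}

\begin{proof}
If $M$ is PI, then $X\times M$ is transitive by Theorem \ref{weak}, and Theorem \ref{source}(1) applies. If $M$ is not PI, apply Theorem \ref{source}(2) to $M$. For the last assertion, a weakly scattering system is transitive and has $\Eig(X)=\{1\}$. If it has more than one point, it is therefore not a periodic orbit, and so it has no isolated points.
\end{proof}

\section{A criterion for disjointness and applications}

From now on $X$ is not assumed to be transitive.

\subsection{Lifting disjointness}

We start with the easy direction of the criterion.

\begin{lem}\label{nec}
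If $M$ is minimal and $X\perp M$, then $\Eig(X)\cap\Eig(M)=\{1\}$.
\end{lem}

\begin{proof}
Suppose that $\lambda\ne1$ is a common eigenvalue. Let $f$ be a Borel eigenfunction on $X$, continuous on the invariant residual set $R$. We may assume that $f(x_0)=1$ for some $x_0\in R$, and that $g=g_\lambda$ takes the value $1$. Let $J$ be the closure of the invariant set
$$
\{(x,y)\in R\times M: \operatorname{Re}\big(f(x)\ol{g(y)}\big)\ge0\}.
$$
Since $g$ has mean zero for an invariant measure, this set has a point over each $x\in R$. So $J$ is a joining. For the same reason there is $y_0$ with $\operatorname{Re}g(y_0)<0$. As $f|_R$ is continuous at $x_0$, we have $(x_0,y_0)\notin J$.
\end{proof}

The first two parts of the next lemma are standard (compare \cite{AG} and \cite{EGS}). The third is where Theorem \ref{key} enters.

\begin{lem}\label{lift}
Let $\pi:N\to Y$ be a homomorphism of minimal systems and let $X\perp Y$. Then $X\perp N$ in each of the following cases:
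\begin{enumerate}
\item $\pi$ is almost one-to-one;
\item $\pi$ is proximal and the minimal points are dense in $X$;
\item $\pi$ is isometric, $N$ is PI, and $\Eig(X)\cap\Eig(N)=\{1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be a joining of $X$ and $N$. Since $X\perp Y$,
\begin{equation}\label{onto}
({\rm id}\times\pi)(J)=X\times Y .
\end{equation}

1.\ By \eqref{onto}, $J$ contains every $(x,y)$ for which $\{y\}$ is a fiber of $\pi$. These points are dense.

\medskip

2.\ Let $(x,y)$ be a minimal point of $X\times N$. By \eqref{onto} there is $(x,y')\in J$ with $\pi y'=\pi y$. The two points are proximal, so $J$ meets the orbit closure of $(x,y)$. That set is minimal, and hence $(x,y)\in J$.

It remains to see that the minimal points are dense in $X\times N$. Let $x$ be a minimal point of $X$, with orbit closure $X_0$. A minimal subset of $X_0\times N$ projects onto $X_0$, so $(x,y)$ is minimal for some $y$. Then all the points $(x,T^jy)$ are minimal, and they are dense in $\{x\}\times N$.

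\medskip

3.\ Suppose that $J\ne X\times N$. Choose $\ep>0$ and nonempty open sets $U\subset X$, $V\subset N$ such that every point of $U\times V$ has distance more than $\ep$ from $J$. Take $\delta$ for this $\ep$ as in the definition of an isometric extension. Cover $N$ by finitely many closed sets $B_i$, each contained in an open set $B_i'$ of diameter less than $\delta$. By \eqref{onto} the closed sets
$$
C_i=\{(x,\pi y):(x,y)\in J,\ y\in B_i\}
$$
cover $X\times Y$. So one of them contains a nonempty open rectangle $U'\times W$ with $U'\subset U$. For this $i$ put $V'=B_i'\cap\pi^{-1}W$. This open set is nonempty, because $W\subset\pi(B_i)$.

If $(x,y)\in U'\times V'$, then there is $y'\in B_i$ with $\pi y'=\pi y$ and $(x,y')\in J$. As $d(y,y')<\delta$, each point $(T^nx,T^ny)$ is within $\ep$ of $(T^nx,T^ny')\in J$. Hence the invariant open set
$$
O=\bigcup_{n\in\Z}T^n(U'\times V')
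$$
misses $U\times V$. For every $x\in U'$ the fiber $O_x$ contains $V'$ and misses $V$. By Theorem \ref{key}, $X$ and $N$ have a common eigenvalue other than $1$, a contradiction.
\end{proof}

\subsection{A criterion for disjointness}

\begin{thm}[A criterion for disjointness]\label{crit}
Let $X$ be a system and $M$ a minimal system. Assume one of the following:
\begin{enumerate}
\item $M$ is point distal;
\item $M$ is PI and the minimal points are dense in $X$.
\end{enumerate}
Then $X\perp M$ if and only if $\Eig(X)\cap\Eig(M)=\{1\}$.
\end{thm}

\begin{proof}
One direction is Lemma \ref{nec}. For the other, take a tower $(M_\alpha)_{\alpha\le\eta}$ whose top is a proximal extension of $M$ and whose steps are proximal or isometric. In case (1) we take the proximal steps to be almost one-to-one, by Theorem \ref{structure}(1). Each $M_\alpha$ is PI, and by \eqref{proxeig}
$$
\Eig(M_\alpha)\subset\Eig(M_\eta)=\Eig(M).
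$$

We show by induction that $X\perp M_\alpha$. This is trivial for $\alpha=0$, and the successor steps are covered by Lemma \ref{lift}. Let $\alpha$ be a limit ordinal. A joining of $X$ and $M_\alpha$ projects onto $X\times M_\beta$ for every $\beta<\alpha$. It is therefore dense in $X\times M_\alpha$, and being closed it is the whole product. Thus $X\perp M_\eta$, and hence $X\perp M$.
\end{proof}

\subsection{The distal and point distal cases}

The \emph{Bohr topology} on $\Z$ is the weakest topology in which all the maps $n\mapsto\lambda^n$, $|\lambda|=1$, are continuous.

\begin{thm}\label{distal}
For any system $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is disjoint from every minimal point distal system;
\item $X$ is disjoint from every minimal distal system;
\item $X$ is disjoint from every minimal rotation;
\item $\Eig(X)=\{1\}$;
\item for every nonempty open $U\subset X$ the set $N(U,U)$ is dense in the Bohr topology.
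\end{enumerate}
A transitive system has these properties if and only if it is weakly scattering.
\end{thm}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are trivial. Lemma \ref{nec} gives (3)$\Rightarrow$(4), and Theorem \ref{crit} gives (4)$\Rightarrow$(1). The last assertion follows from Corollary \ref{ws}.

(4)$\Rightarrow$(5). A nonempty Bohr open set contains $N(V,V')$ for some nonempty open subsets $V,V'$ of a minimal rotation. If $N(U,U)\cap N(V,V')=\emptyset$, then $O=\bigcup_nT^n(U\times V)$ misses $U\times V'$. For $x\in U$ the fiber $O_x$ is then neither empty nor dense, and Theorem \ref{key} contradicts (4).

(5)$\Rightarrow$(4). Let $\lambda\in\Eig(X)$, with eigenfunction $f$ continuous on an invariant residual set $R$ and $f(x_0)\neq0$ for some $x_0\in R$. Suppose that $\ep=\frac12|\lambda-1|>0$. There is a neighborhood $U$ of $x_0$ such that $|f(x')/f(x)-1|<\ep$ for all $x,x'\in U\cap R$. For $n\in N(U,U)$ the set $R\cap U\cap T^{-n}U$ is nonempty, so $|\lambda^n-1|<\ep$. Thus $N(U,U)$ misses the Bohr open set $\{n:|\lambda^n-\lambda|<\ep\}$, which contains $1$.
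\end{proof}

\section{The PI case}

\subsection{A proximal extension of an odometer}

Huang and Ye \cite{HY05} showed that a transitive system which is disjoint from all minimal systems has dense minimal points. Their method is to place the pattern of a minimal subshift in the gaps of a hitting time set. We use the same method, and make the choices so that the resulting minimal system is PI.

\begin{thm}\label{odo}
Let $X$ be a system whose minimal points are not dense. Then there is a minimal proximal extension $M$ of an odometer which is not disjoint from $X$.
\end{thm}

\begin{proof}
Choose a nonempty open set $U\subset X$ whose closure contains no minimal point. Say that a word $u_0\dots u_{q-1}$ in the letters $0,1$ \emph{fits} $x\in X$ if $u_i=0$ whenever $0\le i<q$ and $T^ix\in U$.

\medskip

\noindent{\bf Claim:} There are integers $1=q_0<q_1<\cdots$, each dividing the next, and sets $W_n\subset\{0,1\}^{q_n}$ with $W_0=\{0,1\}$, such that:
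\begin{enumerate}
\item each $x\in X$ is fitted by some word of $W_n$;
\item each word of $W_{n+1}$ is a concatenation of words of $W_n$, in which all the words of $W_n$ are used;
\item any two words of $W_{n+1}$ have the same word of $W_n$ at some place of these concatenations.
\end{enumerate}

\medskip

\noindent{\it Proof of Claim:}
Property (1) holds for $n=0$, because the word $0$ fits every point. Suppose that $q=q_n$ and $W_n=\{w_1,\dots,w_r\}$ satisfy (1). Call the intervals $[jq,(j+1)q)$, $j\ge0$, \emph{slots}. A slot is \emph{free} for $x$ if $T^ix\notin\ol U$ for all $i$ in the slot.

Let $(x,x')\in X\times X$. Its $\omega$-limit set contains a minimal point, and the orbits of both coordinates of that point avoid $\ol U$. So there are arbitrarily long intervals of positive times during which both $x$ and $x'$ stay outside $\ol U$. In particular some $2r+1$ slots are free for both. These slots remain free for all pairs near $(x,x')$. By compactness there is $G$ such that, for every pair, at least $2r+1$ of the first $G$ slots are free for both points. Put $q_{n+1}=Gq$.

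For $x\in X$ we fill the first $G$ slots as follows. The first $r$ slots which are free for $x$ receive $w_1,\dots,w_r$. The other free slots receive $w_1$. If the slot $[jq,(j+1)q)$ is not free, it receives a word of $W_n$ which fits $T^{jq}x$. Call the result $u(x)$, and let $W_{n+1}=\{u(x):x\in X\}$.

The word $u(x)$ fits $x$, and (2) is clear. Among $2r+1$ slots which are free for both $x$ and $x'$, at least one is not among the first $r$ free slots of either point. There $u(x)$ and $u(x')$ both carry $w_1$. This gives (3) and proves the claim.

\medskip

Let $Z=\varprojlim\Z/q_n\Z$ be the odometer, with the map $z\mapsto z+1$. Let $\Omega$ be the set of all $(z,y)\in Z\times\{0,1\}^\Z$ such that, for all $n\ge0$ and $i\in\Z$,
$$
y_i\dots y_{i+q_n-1}\in W_n\quad\text{whenever } z+i\equiv0\pmod{q_n}.
$$
This set is closed, and it is invariant under the product of the odometer and the shift. It is nonempty by compactness: if $z=0$ and $y$ repeats a word of $W_n$ periodically, then by (2) the conditions hold up to level $n$. Let $M$ be a minimal subset of $\Omega$.

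If $(z,y)$ and $(z,y')$ belong to $M$, then $y$ and $y'$ split into words of $W_{n+1}$ at the same places. By (3) they agree on intervals of length $q_n$ in $\N$, for every $n$. So the projection $M\to Z$ is proximal. By (2), every word of every $W_n$ occurs in every such $y$. In particular the open set $V=\{(z,y)\in M:y_0=1\}$ is nonempty.

Now put
$$
J=\{(x,(z,y))\in X\times M: y_i=0\text{ for all $i\in\Z$ with }T^ix\in U\}.
$$
This set is closed and invariant, and it misses $U\times V$. We show that it projects onto $X$. Given $x$ and $n$, let $a=\lfloor q_n/2\rfloor$ and take a word of $W_n$ which fits $T^{-a}x$. Some point $(z,y)\in M$ carries this word on $[-a,q_n-a)$. Then $y_i=0$ for all $i$ in this interval with $T^ix\in U$. A limit of such points, as $n\to\infty$, is paired with $x$ in $J$. So $J$ is a joining different from $X\times M$.
\end{proof}

\subsection{Systems disjoint from all PI systems}

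The following lemma is an eigenvalue theorem of a known kind (see \cite{KR}, \cite{HY12}). We include a proof for completeness.

\begin{lem}\label{wm}
Let $X$ be transitive with dense minimal points. Then $X$ is weakly mixing if and only if $\Eig(X)=\{1\}$.
\end{lem}

\begin{proof}
If $X$ is weakly mixing and $f$ is a Borel eigenfunction, then $f(x)\ol{f(x')}$ is constant on a residual subset of $X\times X$. Hence $f$ is constant on a residual set, and its eigenvalue is $1$.

Conversely, let $\Eig(X)=\{1\}$. A convex combination of measures on countably many minimal sets gives an invariant probability measure $\mu$ with full support. Let $O\subset X\times X$ be invariant, open and nonempty. Consider the Borel map $\Phi:X\to L^2(\mu)$, $\Phi(x)=1_{O_x}$, which satisfies $\Phi(Tx)=\Phi(x)\circ T^{-1}$. If $g\in L^2(\mu)$ is an eigenfunction with eigenvalue other than $1$, then $x\mapsto\int_{O_x}g\,d\mu$ is a Borel eigenfunction, so it vanishes on a residual set. As $L^2(\mu)$ is separable, there is an invariant residual set $R$ on which $\Phi$ is continuous and orthogonal to all such eigenfunctions.

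Let $x\in R$ and $\ep>0$. Choose a neighborhood $U$ of $x$ with $\|\Phi(x')-\Phi(x)\|<\ep$ for $x'\in U\cap R$. Then $\|\Phi(x)\circ T^{-n}-\Phi(x)\|<2\ep$ for all $n\in N(U,U)$. This set has bounded gaps, because $U$ contains a minimal point. So the orbit of $\Phi(x)$ is totally bounded, and $\Phi(x)$ lies in the closed span of the eigenfunctions. Hence $\Phi(x)$ is an invariant function.

By transitivity $\Phi$ is constant on $R$, say equal to $1_A$, where $A$ is invariant modulo $\mu$. Suppose that $O$ contains $U\times V$ and misses $U'\times V'$, all four sets being open and nonempty. Then $V\subset A$ and $V'\cap A=\emptyset$ modulo $\mu$. This is impossible, since some $T^nV\cap V'$ is open and nonempty. So $O$ is dense, and Lemma \ref{trans} applies.
\end{proof}

\begin{thm}\label{PI}
A system $X$ is disjoint from every minimal PI system if and only if $\Eig(X)=\{1\}$ and the minimal points are dense in $X$. A transitive system has this property if and only if it is weakly mixing and its minimal points are dense.
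\end{thm}

\begin{proof}
The two conditions are sufficient by Theorem \ref{crit}(2). The first is necessary by Theorem \ref{distal}. The second is necessary by Theorem \ref{odo}, since a minimal proximal extension of an odometer is PI. The transitive case follows from Lemma \ref{wm}.
\end{proof}

\begin{rem}
Weak mixing and density of the minimal points are the two conditions which were shown in \cite{HY05} to be necessary for a transitive system to be disjoint from all minimal systems. They are not sufficient for that, as any nontrivial minimal weakly mixing system shows. Theorem \ref{PI} identifies the property that they do characterize.
\end{rem}

\begin{rem}
There are nontrivial weakly mixing systems whose only minimal point is a fixed point; see for example \cite{FHLO}. Such a system is disjoint from all minimal point distal systems and weakly disjoint from all minimal systems. By Theorem \ref{odo} it is not disjoint from some PI system. So the density assumption cannot be dropped from Theorem \ref{crit}(2).
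\end{rem}

Two questions remain. The first is old, and by Corollary \ref{ws} it now concerns only non-PI minimal systems.

\begin{prob}
1.\ Is every weakly scattering system scattering?

2.\ In Theorem \ref{chaos}, can the union of the Cantor sets always be taken dense in $X$? By \cite[Theorem 3.1]{AGHSY} it can when $M$ is PI.
\end{prob}

\section{Table}

The table collects Theorems \ref{distal} and \ref{PI}. Each row says which systems $X$ are disjoint from all minimal systems of the given kind.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Minimal systems & Arbitrary $X$ & Transitive $X$\\
\hline
rotations & $\Eig(X)=\{1\}$ & weakly scattering\\
distal & $\Eig(X)=\{1\}$ & weakly scattering\\
point distal & $\Eig(X)=\{1\}$ & weakly scattering\\
\hline
PI & $\Eig(X)=\{1\}$ and & weakly mixing and\\
 & dense minimal points & dense minimal points\\
\hline
\end{tabular}
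\medskip
\caption{Disjointness from the classes of the structure theory}
\end{center}
\end{table}

\section{Appendix}

\subsection{The distal case of Katznelson's question}

A set $S\subset\N$ is a \emph{set of recurrence} for a system if for every $\ep>0$ there are a point $x$ and $n\in S$ with $d(T^nx,x)<\ep$. Write $\T=\R/\Z$, and let $\|\alpha\|$ be the distance from $\alpha\in\T^k$ to $0$ in the maximum metric. The set $S$ is a set of \emph{Bohr recurrence} if $\inf_{n\in S}\|n\alpha\|=0$ for all $k$ and all $\alpha\in\T^k$. Katznelson's question is whether such a set is a set of recurrence for every system. The answer is yes for nilsystems \cite{HKM} and for certain towers of circle extensions of rotations \cite{GKR}.

By Corollary \ref{ws}, the hitting time sets of a weakly scattering system are sets of recurrence for all minimal PI systems. One might hope to prove this for every set of Bohr recurrence. The next theorem shows that doing so, even for distal systems of height two, would answer the whole question. The superposition of dilated finite examples in the proof is in the spirit of K\v{r}\'{\i}\v{z} \cite{Kr}.

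\begin{thm}
Suppose that Katznelson's question has a negative answer. Then there are an odometer $Z$, an integer $m$, a continuous map $\varphi:Z\to\T^m$ and a set of Bohr recurrence which is not a set of recurrence for the distal system
$$
T(z,t)=(z+1,\,t+\varphi(z))\quad\text{on } Z\times\T^m .
$$
\end{thm}

\begin{proof}
Let $S$ be a set of Bohr recurrence which fails to be a set of recurrence for some system. Partition that system into $r$ sufficiently small sets and follow one orbit. This gives a coloring $c$ of $\Z$ by $r$ colors with $c(j+s)\ne c(j)$ for all $j\in\Z$ and $s\in S$.

The even elements of $S$ again form a set of Bohr recurrence. By compactness of $\T^k$, there is a finite set $F_k$ of even elements of $S$ such that each $\alpha\in\T^k$ has some $s\in F_k$ with $\|s\alpha\|<1/k$. Choose an integer $P_k>\max F_k$ and put
$$
c_k(j)=\big(c(j\bmod P_k),\ \lfloor j/P_k\rfloor\bmod2,\ j\bmod2\big),
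$$
where $j\bmod P_k$ is taken in $[0,P_k)$. This coloring uses at most $m=4r$ colors and has period $2P_k$. For $s\in F_k$, the color $c_k(j)$ differs from $c_k(j+s)$ in one of the first two entries, and from $c_k(j+s\pm1)$ in the third.

Index the unit vectors $e_a$ of $\R^m$ by the colors, and give $\R^m$ the maximum norm. Let $G_k:\R\to[0,\frac12]^m$ be the piecewise linear function with $G_k(j)=\frac12e_{c_k(j)}$ for $j\in\Z$. It is $\frac12$-Lipschitz. Let $t\in\R$, let $j$ be an integer nearest to $t$, and let $s\in F_k$. The coordinate $c_k(j)$ of $G_k(t)$ lies in $[\frac14,\frac12]$, and the same coordinate of $G_k(t+s)$ is $0$. So
\begin{equation}\label{jump}
G_k(t+s)-G_k(t)\ \text{has a coordinate of modulus in }[\tfrac14,\tfrac12].
\end{equation}

Define $L_1=1$, $q_k=2P_kL_k$ and $L_{k+1}=4^{k+1}q_k$. The function $H_k(n)=G_k(n/L_k)$ on $\Z$ has period $q_k$. It therefore extends continuously to the odometer $Z=\varprojlim\Z/q_k\Z$, and $|H_k(z+n)-H_k(z)|\le|n|/(2L_k)$. Hence
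$$
\varphi(z)=\sum_{k\ge1}\big(H_k(z+1)-H_k(z)\big)\bmod\Z^m
$$
is continuous. The map $T^n$ moves the second coordinate of $(z,t)$ by $\sum_i(H_i(z+n)-H_i(z))$.

Take $n=L_ks$ with $s\in F_k$, so that $n<q_k$. The terms with $i<k$ vanish, because $q_i$ divides $n$. The terms with $i>k$ have total norm at most
$$
\sum_{i>k}\frac{q_{i-1}}{2L_i}\le\frac12\sum_{i\ge2}4^{-i}<\frac18 .
$$
By \eqref{jump}, applied to the term $i=k$, the displacement has distance at least $\frac18$ from $0$ in $\T^m$. So $S'=\bigcup_kL_kF_k$ is not a set of recurrence for $T$.

Finally let $\alpha\in\T^l$ and $k\ge l$. The defining property of $F_k$, applied to $(L_k\alpha,0,\dots,0)\in\T^k$, gives $n\in L_kF_k$ with $\|n\alpha\|<1/k$. Thus $S'$ is a set of Bohr recurrence.
\end{proof}

\end{document}
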